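\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\siso}{\mathfrak{siso}}
\newcommand{\brane}{\mathfrak{brane}}
\newcommand{\twobrane}{2\text{-}\mathfrak{brane}}
\newcommand{\fivebrane}{5\text{-}\mathfrak{brane}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\SISO}{\mathrm{SISO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\define}[1]{{\bf\boldmath #1}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
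\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Strictly Associative Higher Supergroups and Super-Branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huerta integrated the Lie 3-superalgebra of the super-2-brane, in dimensions 4, 5, 7 and 11, to a weak `Lie 3-supergroup' with a nontrivial pentagonator. We show that it also integrates to a strict 3-supergroup which is still finite-dimensional and has the same cohomology class. This is a case of a general theorem: a finite-dimensional Lie $n$-superalgebra integrates to a finite-dimensional simplicial Lie supergroup if and only if it has a minimal model whose higher brackets vanish whenever one argument lies in a Levi factor. The same condition decides whether it has a finite-dimensional differential graded model. The theorem applies to the Lie 6-superalgebra of the M5-brane and to the rest of the brane bouquet.
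\end{abstract}

\section{Introduction}

Each supersymmetric brane comes with a higher extension of the Poincar\'e superalgebra. For the Green--Schwarz string this is a `Lie 2-superalgebra', and for the 2-brane, in spacetime dimensions $D=4$, 5, 7 and 11, it is a `Lie 3-superalgebra' $\twobrane(D-1,1)$ \cite{BH}. The M5-brane gives a Lie 6-superalgebra. Fiorenza, Sati and Schreiber arranged all of these, along with the D-branes, into the `brane bouquet' \cite{FSS}. Global questions about branes call for the corresponding higher groups.

Huerta constructed such groups for the string and the 2-brane \cite{H3,H4}. His 2-brane 3-supergroup is a tricategory whose morphisms form the Poincar\'e supergroup $\SISO(D-1,1)$. The pentagon identity holds in it only up to a `pentagonator', a supergroup 4-cocycle $\smallint\beta$. The method uses two special features of $\twobrane(D-1,1)$: it is built from a single cocycle, and that cocycle lives on a nilpotent subalgebra. The M5-brane algebra already lacks the first.

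There is also reason to want a stricter group. The theory of 3-connections \cite{MP,SW,GST} is written for 2-crossed modules. These amount to simplicial groups, so their multiplication is associative on the nose. But strictness usually costs finite-dimensionality. The string 2-group has a finite-dimensional weak model \cite{SP} and an infinite-dimensional strict one \cite{BCSS}, and it has no model with both virtues. The general integration theorems are of the weak kind. Getzler integrates nilpotent Lie $n$-algebras \cite{Getzler}, Henriques integrates all those of finite type using Banach manifolds \cite{Henriques}, and Rogers and Wolfson show that finite-dimensional manifolds suffice \cite{RW}. Each obtains a Kan complex, in which products are defined only up to homotopy.

In this paper we determine exactly when both virtues can be had. Call a finite-dimensional Lie $n$-superalgebra $L$ `Levi split' if, in some minimal model, every bracket with three or more arguments vanishes as soon as one argument lies in a Levi factor of the even part of $H_0(L)$. We prove that the following are equivalent:
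\begin{itemize}
\item $L$ is Levi split;
\item $L$ is equivalent to a finite-dimensional differential graded (dg) Lie superalgebra;
\item $L$ integrates to a finite-dimensional simplicial Lie supergroup.
\end{itemize}
Here $n$ is arbitrary, $L$ may be built from any number of cocycles, and nothing is assumed nilpotent. For branes the Levi factor is the Lorentz algebra, and the condition follows from Lorentz invariance.

When $L$ is built from a single cocycle, we get a completely strict $n$-supergroup. For the 2-brane it is the middle of an exact sequence
\[ 0\to\R\to\Pi^0_{\le5}\to\Pi^1_{\le5}\to\Gamma\to\SISO(D-1,1)\to1, \]
where $\Pi^p_{\le5}$ is the space of polynomial $p$-forms of scaling weight at most 5 on Minkowski superspacetime. Its class in supergroup cohomology is that of Huerta's pentagonator.

The closest earlier result we know is Hochschild's \cite{Hochschild}. In modern language, a class in the third cohomology of a Lie algebra comes from a finite-dimensional crossed module if and only if its restriction to a Levi factor vanishes. This is in substance our theorem for $n=2$ with no odd part. We will see that the criterion in that form is false for $n=3$. For $n\ge3$, our theorem appears to be new even for ordinary Lie $n$-algebras. Levi decompositions also play a central role in Pridham's work on simplicial pro-algebraic groups \cite{Pridham}, where finite-dimensionality is not required.

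The plan is as follows. Section \ref{sec:alg} introduces Levi splitting and shows that it is necessary, and Section \ref{sec:groups} defines the higher supergroups we use. In Section \ref{sec:forms} we prove a Poincar\'e lemma for differential forms that generate finite-dimensional representations. In Section \ref{sec:der} we use it to replace $L$ by a dg Lie superalgebra which is infinite-dimensional but `locally finite'. In Section \ref{sec:int} we cut this down to finite dimensions and integrate it, obtaining the main result, Theorem \ref{thm:main}. Section \ref{sec:branes} treats the branes.

\section{Levi split Lie \emph{n}-superalgebras}\label{sec:alg}

We work over $\R$. Our vector spaces carry a degree and a parity. Exchanging elements of degrees $p,p'$ and parities $q,q'$ costs the sign $(-1)^{pp'+qq'}$. This convention is equivalent to the one in \cite{H4}. Commutators and symmetric algebras are taken in this graded sense.

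A \define{Lie $n$-superalgebra} is an $L_\infty$-superalgebra concentrated in degrees $0,\dots,n-1$. It has even brackets $l_k$ of degree $k-2$. It is \define{minimal} if $l_1=0$, and it is a \define{dg Lie superalgebra} if $l_k=0$ for $k\ge3$. Two $L_\infty$-superalgebras are \define{equivalent} if they are joined by an $L_\infty$-morphism whose linear part is an isomorphism on homology. Such a quasi-isomorphism has a quasi-inverse, and every $L_\infty$-superalgebra is equivalent to a minimal one \cite[Ch.~10]{LV}.

If $L$ is minimal, then $\g=L_0$ is a Lie superalgebra and each $L_j$ is a $\g$-module. By a \define{Levi factor} of $\g$ we mean a maximal semisimple subalgebra $\s$ of its even part.

\begin{defn}
A minimal Lie $n$-superalgebra is \define{$\s$-horizontal} if
\[ l_k(x,y_2,\dots,y_k)=0\qquad\text{for all }k\ge3,\ x\in\s\text{ and }y_2,\dots,y_k\in L. \]
A finite-dimensional Lie $n$-superalgebra is \define{Levi split} if it is equivalent to a minimal one that is $\s$-horizontal for some Levi factor $\s$.
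\end{defn}

For example, $L$ is Levi split whenever the even part of $H_0(L)$ is solvable. The easy half of our theorem is the following.

\begin{prop}\label{prop:necessary}
Let $E$ be a finite-dimensional dg Lie superalgebra in nonnegative degrees, and $\s$ any Levi factor of $H_0(E)$. Then $H(E)$ has an $\s$-horizontal minimal structure, with a quasi-isomorphism to $E$ inducing the identity on homology.
\end{prop}

\begin{proof}
By Levi's theorem, $\s$ lifts to a subalgebra of the even part of $E_0$, and so acts on the complex $E$. By Weyl's theorem, we can split $E$ as a graded $\s$-module into the boundaries, a complement to these in the cycles which contains the lift of $\s$, and a complement to the cycles. We obtain $\s$-equivariant maps $i\colon H(E)\to E$ and $p\colon E\to H(E)$, and an equivariant homotopy $h$ between $ip$ and $1$, with
\[ pi=1,\qquad hi=0,\qquad ph=0,\qquad h^2=0. \]
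Homotopy transfer \cite[Ch.~10]{LV} gives a minimal structure on $H(E)$ and a quasi-isomorphism extending $i$. Its bracket $l_k$ is a signed sum over rooted binary trees, with $i$ on the $k$ leaves, the bracket of $E$ at the vertices, $h$ on the inner edges and $p$ at the root.

Let $k\ge3$, and suppose a leaf carries $x\in\s$. The other input at the adjacent vertex has the form $i(y)$ or $h(z)$. By equivariance, the output is $\pm i(x\cdot y)$ or $\pm h(x\cdot z)$. In the first case the next map applied is $h$, since $k\ge3$. In the second it is $h$ or $p$. Either way the tree contributes zero.
\end{proof}

For the other half we need a way to build $L_\infty$-morphisms. A \define{test algebra} is a finite-dimensional nilpotent commutative dg superalgebra $\m$ without unit, graded cohomologically by $\mathbb Z$. Write $\m^+=\R\oplus\m$, and write $\MC_E(\m)$ for the set of Maurer--Cartan elements of $\m\otimes E$. These are the dg coalgebra maps from $\m^*$ to the reduced Chevalley--Eilenberg coalgebra of $E$. That coalgebra is the directed union of its finite-dimensional dg subcoalgebras. So, by Yoneda's lemma,
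\begin{equation}\label{eq:yoneda}
\{L_\infty\text{-morphisms }E\to L\}\cong\{\text{natural maps }\MC_E\to\MC_L\}.
\end{equation}
The linear part of a morphism is read off from the test algebras with $\m^2=0$. If $L$ is a finite-dimensional Lie $n$-superalgebra, then $\MC_L(\m)$ is also the set of dg algebra maps $\CE(L)\to\m^+$. Here the \define{Chevalley--Eilenberg algebra} $\CE(L)$ is freely generated by the spaces $C_j=L_j^*$, placed in degree $j+1$, with differential dual to the brackets.

\subsection{The brane Lie \emph{n}-superalgebras}\label{sec:examples}

Let $n\ge2$. An even $(n+1)$-cocycle $\omega$ on $\g$ with values in a module $\h$ defines the \define{slim} Lie $n$-superalgebra $\brane_\omega(\g,\h)$. It has $\g$ in degree 0, $\h$ in degree $n-1$, and $l_{n+1}=\omega$ \cite{BH}.

Let $\mathcal T$ be a supertranslation algebra in dimension $D\ge3$, and let $\siso(D-1,1)=\so(D-1,1)\ltimes\mathcal T$. For $D=4$, 5, 7 and 11, the normed division algebras provide such a $\mathcal T$ with a Lorentz-invariant 4-cocycle $\beta$, which takes two vectors and two spinors \cite{BH}. Extended by zero to $\siso(D-1,1)$, it defines the slim Lie 3-superalgebra $\twobrane(D-1,1)$.

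For $D=11$ one can extend again \cite{FSS,FSS2}. The Lie 6-superalgebra $\fivebrane(10,1)$ is defined by adjoining to $\CE(\siso(10,1))$ generators $h_3,h_6$ with
\begin{equation}\label{eq:m5}
dh_3=-\mu_4,\qquad dh_6=h_3\mu_4+\tfrac1{15}\mu_7 .
\end{equation}
Here $\mu_4$ is a multiple of $\beta$, and $\mu_7$ is a Lorentz-invariant cochain on $\mathcal T$ taking five vectors and two spinors. This algebra is not slim.

More generally, a \define{brane algebra} is obtained by extending $\mathcal T$ finitely many times by real-valued Lorentz-invariant cocycles without linear terms, and then forming the semidirect product with $\so(D-1,1)$. This covers the brane bouquet. A brane algebra is minimal. Its degree 0 part is the semidirect product of $\so(D-1,1)$ with a nilpotent ideal, so the Lorentz algebra is a Levi factor. By construction the Lorentz algebra enters only into $l_2$. Thus \emph{every brane algebra is Levi split}.

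\section{Simplicial and strict \emph{n}-supergroups}\label{sec:groups}

All our Lie supergroups are finite-dimensional, and formulas involving their elements are read on points with values in a Grassmann algebra. We use Lie's theorems in the following form: taking the Lie superalgebra is an equivalence from simply connected Lie supergroups to finite-dimensional Lie superalgebras \cite{Kostant}.

The \define{Moore complex} of a simplicial supergroup or simplicial Lie superalgebra $K$ has terms $N_mK=\bigcap_{i\ge1}\ker d_i\subseteq K_m$ and differential $d_0$. For Lie superalgebras, $NK$ is isomorphic to the quotient of $(K,\sum(-1)^id_i)$ by the degenerate simplices. Quillen \cite{Quillen} makes it a dg Lie superalgebra, using the sum over $(p,q)$-shuffles
\begin{equation}\label{eq:shuffle}
[x,y]=\sum_{(\mu,\nu)}\mathrm{sgn}(\mu,\nu)\,[s_\nu x,s_\mu y],\qquad x\in K_p,\ y\in K_q.
\end{equation}

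\begin{defn}
A \define{simplicial $n$-supergroup} is a simplicial Lie supergroup $G_\bullet$ with $N_mG$ trivial for $m\ge n$. It \define{integrates} $L$ if $N(\mathrm{Lie}\,G_\bullet)$ is equivalent to $L$.
\end{defn}

For $n=2$ and $3$ these are crossed modules and 2-crossed modules \cite{Conduche}. Jur\v co has shown that, for simplicial Lie groups, this notion of differentiation agrees with \v Severa's differentiation of the classifying Kan complex \cite{Jurco}.

A still more rigid notion is a \define{strict $n$-supergroup}, by which we mean a crossed complex of Lie supergroups
\[ M_{n-1}\stackrel{\partial}{\to}\cdots\stackrel{\partial}{\to}M_1\stackrel{\partial}{\to}\Gamma . \]
That is, $M_1\to\Gamma$ is a crossed module, the other $M_j$ are abelian with actions of $\Gamma$ that are trivial on $\partial M_1$, and $\partial$ is equivariant with $\partial^2$ trivial. Differentiating gives a dg Lie superalgebra, whose only nonzero brackets are the bracket of $\mathrm{Lie}\,\Gamma$ and its actions. We again say the crossed complex \define{integrates} anything equivalent to this.

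Crossed complexes describe strict $n$-groupoids \cite{BHS}. For $n=3$, take one object, and take the supermanifolds of 1-, 2- and 3-morphisms to be
\[ \Gamma,\qquad M_1\rtimes\Gamma,\qquad (M_2\times M_1)\rtimes\Gamma . \]
Here $(m,\gamma)$ goes from $\gamma$ to $\partial(m)\gamma$, and $(m',m,\gamma)$ goes from $(m,\gamma)$ to $(\partial(m')m,\gamma)$. This is a 3-supergroup in the sense of \cite{H4} in which every coherence cell, including the pentagonator, is an identity.

\section{Differential forms from representative functions}\label{sec:forms}

Fix a finite-dimensional Lie superalgebra $\g$, its simply connected supergroup $G$, and a Levi factor $\s$. A $\g$-module is \define{locally finite} if it is a union of finite-dimensional submodules.

Let $\cO=\cO(\g)\subseteq U(\g)^*$ be the algebra of \define{representative functions} on $G$: the matrix coefficients of finite-dimensional representations. Let $\epsilon\colon\cO\to\R$ be evaluation at the identity. Left and right translation give commuting, locally finite actions $\sL$ and $\sR$ of $\g$ on $\cO$ by derivations, and
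\begin{equation}\label{eq:LR}
\epsilon\,\sL_x=-\epsilon\,\sR_x .
\end{equation}
In this section $\cO$ is a module by way of $\sR$. For every finite-dimensional module $V$, composition with $\epsilon$ is an isomorphism
\begin{equation}\label{eq:cofree}
\Hom_\g(V,\cO)\cong V^* .
\end{equation}

Recall that the relative complex $C(\g,\s;Y)$ consists of the $Y$-valued cochains that are $\s$-invariant and vanish when an argument lies in $\s$. Put
\[ \Omega=C(\g,\s;\cO). \]
This is a commutative dg superalgebra on which $\g$ acts locally finitely through $\sL$. One can picture it as the forms on $G/S$ whose translates span a finite-dimensional space, where $S$ is the subgroup generated by $\s$. For Lie algebras, the next result is a form of Hochschild's effaceability theorem \cite{Hochschild}.

\begin{prop}\label{prop:poincare}
$H^0(\Omega)=\R$, and $H^q(\Omega)=0$ for $q>0$.
\end{prop}

\begin{proof}
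The first claim is (\ref{eq:cofree}) with $V=\R$. For the second, we begin by reducing to the even part $\fa$ of $\g$. Since $U(\g)$ is free of finite rank over $U(\fa)$, the coinduced module $\Hom_{U(\fa)}(U(\g),\cO(\fa))$ is locally finite. By Frobenius reciprocity it satisfies (\ref{eq:cofree}), naturally in $V$, so it is isomorphic to $\cO(\g)$.

Let $X(\g)=U(\g)\otimes_{U(\s)}\Lambda(\g/\s)$ be the relative Koszul resolution of $\R$. Then
\[ \Omega=\Hom_\g(X(\g),\cO(\g))\cong\Hom_\fa(X(\g),\cO(\fa)). \]
By the Poincar\'e--Birkhoff--Witt theorem, each term of $X(\g)$ has the form $U(\fa)\otimes_{U(\s)}Y$ as an $\fa$-module, with $Y$ finite-dimensional. By Weyl's theorem, such a module is projective among $\fa$-modules that are locally finite over $\s$. So the resolutions $X(\g)$ and $X(\fa)$ are homotopy equivalent over $\fa$, and $H(\Omega)\cong H(\fa,\s;\cO(\fa))$.

Write $\fa=\s\ltimes\fr$ with $\fr$ the radical. Then $C(\fa,\s;\cO(\fa))=C(\fr;\cO(\fa))^\s$, and $\s$ acts semisimply. It therefore suffices to show that $H^q(\fr;\cO(\fa))=0$ for $q>0$.

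The ideal $\n=[\fa,\fr]$ acts nilpotently in every finite-dimensional representation $V$ of $\fa$. For faithful $V$, let $\mathbf H_V\subseteq \mathrm{GL}(V)$ be the Zariski closure of the group generated by $\exp\fa$. It contains $\mathbf N=\exp\n$ as a closed normal unipotent subgroup. The quotient is affine, and a torsor for a unipotent group over an affine base is trivial in characteristic zero. Hence
\[ \R[\mathbf H_V]\cong\R[\mathbf H_V/\mathbf N]\otimes\R[\mathbf N], \]
with $\n$ acting on the second factor only. Now $C(\n;\R[\mathbf N])$ is the polynomial de Rham complex of the affine space $\mathbf N$, so it has no higher cohomology. By Ado's theorem, $\cO(\fa)$ is the directed union of the algebras $\R[\mathbf H_V]$. Thus $H^q(\n;\cO(\fa))=0$ for $q>0$, while $H^0(\n;\cO(\fa))=\cO(\fa/\n)$.

Finally, $\fa/\n=\s\oplus\mathfrak z$ with $\mathfrak z=\fr/\n$ central. The Hochschild--Serre spectral sequence gives
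\[ H(\fr;\cO(\fa))\cong\cO(\s)\otimes H(\mathfrak z;\cO(\mathfrak z)). \]
The complex $C(\mathfrak z;\cO(\mathfrak z))$ is a tensor power of the two-term complex given by $d/dt$ on real exponential polynomials in $t$. This operator is onto, so there is no higher cohomology.
\end{proof}

\section{Dg Lie superalgebras from derivations}\label{sec:der}

Throughout this section, $L$ is a finite-dimensional, minimal, $\s$-horizontal Lie $n$-superalgebra, where $\s$ is a Levi factor of $\g=L_0$.

Our guide is the fact that a group acts by symmetries on its universal bundle. In algebraic form, a homotopy Lie algebra can be computed from the derivations of an acyclic closure; see Avramov \cite{Avramov}. We will build an acyclic algebra over $\Omega$ and use only its `triangular' derivations. This is what keeps the result locally finite.

\subsection{An acyclic algebra}

Let $A=\CE(L)$, and let $A_{<j}$ be the subalgebra generated by $C_0,\dots,C_{j-1}$. Let $\vartheta\in C_0\otimes\g$ be the canonical element, so that $d\vartheta+\frac12[\vartheta,\vartheta]=0$. Since $L$ is minimal, for $c\in C_j$ with $j\ge1$ we have
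\begin{equation}\label{eq:dc}
dc=\rho(\vartheta)c+r(c),\qquad r(c)\in A_{<j},
\end{equation}
where $\rho$ is the action of $\g$ on $C_j$.

Extend $d$ to $A\otimes\cO$ by $df=\sR(\vartheta)f$ for $f\in\cO$. Let $\sL$ and $\epsilon$ act on the factor $\cO$ alone. For $x\in\s$, let $\iota_x$ be the contraction with $x$. It is the derivation that evaluates $C_0$ on $x$ and kills $\cO$ and the other $C_j$. Define the dg subalgebra
\[ P=\{b\in A\otimes\cO:\ \iota_xb=0\text{ and }[d,\iota_x]b=0\text{ for all }x\in\s\}. \]
Since $\sL$ commutes with $d$ and $\iota_x$, it acts on $P$.

For $j\ge1$, let $W_j\subseteq C_j\otimes\cO$ be the invariants of the action $\rho+\sR$, and let $W=\bigoplus_j W_j$. Each $W_j$ is stable under $\sL$. By (\ref{eq:cofree}), for each $c\in C_j$ there is a unique $w_c\in W_j$ with $\epsilon(w_c)=c$, namely the function $g\mapsto\rho(g)^{-1}c$.

\begin{prop}\label{prop:P}
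As graded algebras,
\[ A\otimes\cO=C(\g;\cO)\otimes\Sym W,\qquad P=\Omega\otimes\Sym W. \]
Moreover, $dW_j\subseteq\Omega\otimes\Sym(W_1\oplus\dots\oplus W_{j-1})$.
\end{prop}

\begin{proof}
The matrix $\rho(g)^{-1}$ is invertible over $\cO$, so a basis of $W_j$ is an $\cO$-basis of $C_j\otimes\cO$. This proves the first identity, and likewise
\[ A_{<j}\otimes\cO=C(\g;\cO)\otimes\Sym(W_1\oplus\dots\oplus W_{j-1}). \]
By degree, every term of $r(c)$ with a factor in $C_0$ has at least three factors. So horizontality gives $\iota_xr(c)=0$, and hence $[d,\iota_x]c=\rho(x)c$, for $x\in\s$. On $\cO$ we have $[d,\iota_x]=\sR_x$. Thus $\iota_x$ and $[d,\iota_x]$ both kill $W$, and the second identity follows.

For $w\in W_j$, the terms $\rho(\vartheta)w$ and $\sR(\vartheta)w$ in $dw$ cancel. By (\ref{eq:dc}), $dw$ then lies in $A_{<j}\otimes\cO$. It also lies in $P$, which gives the last claim.
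\end{proof}

Let $\overline W_j$ be a copy of $W_j$ placed in degree $j$, one lower than $W_j$. Put
\[ B_0=\Omega,\qquad B_j=B_{j-1}\otimes\Sym(W_j\oplus\overline W_j),\qquad B=B_{n-1}. \]
Then $P\subseteq B$. We extend $d$ to $B$ inductively, so that each $B_j$ has cohomology $\R$. For $B_0$ this is Proposition \ref{prop:poincare}. For $w\in W_j$, the element $dw$ is a cocycle of positive degree in $B_{j-1}$. So we can choose a linear map $\tau\colon W_j\to B_{j-1}$, preserving degree and parity, with $d\tau(w)=dw$. Set
\begin{equation}\label{eq:dbar}
d\overline w=w-\tau(w).
\end{equation}
Then $d^2=0$, and $B_j=B_{j-1}\otimes\Sym(\overline W_j\oplus d\overline W_j)$ again has cohomology $\R$.

Extend the action of $\g$ to $B$ by $\sL_x\overline w=\overline{\sL_xw}$. This action is locally finite. It need not commute with $d$, because $\tau$ need not be equivariant. Write $\epsilon_B\colon B\to\R$ for the map that is $\epsilon$ on $\Omega^0$ and zero in positive degrees.

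\subsection{Triangular derivations}

A derivation $\theta$ of $B$ is \define{triangular} if $\theta(P)=0$ and $\theta(\overline W_j)\subseteq B_{j-1}$ for all $j$. We give $\theta$ degree $k$ if it lowers degree in $B$ by $k$. The triangular derivations form a graded Lie superalgebra
\[ J\cong\bigoplus_{j=1}^{n-1}\Hom(\overline W_j,B_{j-1}), \]
on which $\g$ acts locally finitely by $\theta\mapsto[\sL_x,\theta]$. The derivations $[d,\theta]$ and $[d,\sL_x]$ vanish on $P$, and (\ref{eq:dbar}) gives
\begin{equation}\label{eq:partial}
[d,\theta]\,\overline w=d\theta(\overline w)+(-1)^k\theta(\tau w),\qquad
[d,\sL_x]\,\overline w=\sL_x(\tau w)-\tau(\sL_xw).
\end{equation}
Both are therefore triangular. We obtain a dg Lie superalgebra
\[ E=\g\ltimes J,\qquad \partial(x+\theta)=[d,\sL_x+\theta]\in J, \]
with $\g$ in degree 0. It acts on $B$ by derivations, and the projection $E\to\g$ is a map of dg Lie superalgebras. In general $E$ has elements of negative degree.

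\begin{prop}\label{prop:nil}
For each finite-dimensional graded subspace $J'\subseteq J$, all sufficiently long brackets of elements of $J'$ vanish.
\end{prop}

\begin{proof}
Give $P$ weight 0. Inductively, give $\overline W_j$ a positive integer weight greater than that of every monomial occurring in the finite-dimensional space $J'(\overline W_j)\subseteq B_{j-1}$. Each element of $J'$ then strictly lowers the weight filtration. A bracket whose length exceeds the weights of all the generators kills them all.
\end{proof}

\begin{prop}\label{prop:model}
There is an $L_\infty$ quasi-isomorphism $E\to L$.
\end{prop}

\begin{proof}
We construct a natural map $\MC_E\to\MC_L$, compute its linear part, and compare homology.

\emph{The map.} An element of $\MC_E(\m)$ has the form $a+\xi$, with $a\in\MC_\g(\m)$ and $\xi\in\m\otimes J$. The Maurer--Cartan equation implies that the derivation
\[ \nabla=d_\m+d+\sL(a)+\xi \]
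of $\m^+\otimes B$ squares to zero. On $\m^+\otimes P$ it agrees with the derivation $\nabla_a=d_\m+d+\sL(a)$ of $\m^+\otimes A\otimes\cO$. All algebra maps to $\m^+$ below are extended $\m^+$-linearly. Such a map intertwines one of these derivations with $d_\m$ as soon as it does so on generators.

Let $\chi_a\colon\CE(\g)\to\m^+$ be the dg algebra map sending $\vartheta$ to $a$. For $f\in\cO$, Equation (\ref{eq:LR}) gives
\[ (\chi_a\otimes\epsilon)(\nabla_af)=\epsilon(\sR(a)f)+\epsilon(\sL(a)f)=0=d_\m\epsilon(f). \]
So $\chi_a\otimes\epsilon$ intertwines $\nabla_a$ with $d_\m$ on $C(\g;\cO)$, and in particular on $\Omega$. Extend it from $\Omega$ to an algebra map $\varphi\colon\m^+\otimes B\to\m^+$ by the following recursion on $j$:
\begin{equation}\label{eq:phi}
\varphi(\overline w)=0,\qquad\varphi(w)=\varphi(\tau w)-\varphi(\xi\overline w),\qquad w\in W_j.
\end{equation}
This makes sense because $\tau w$ and $\xi\overline w$ lie in $\m^+\otimes B_{j-1}$. The formula
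\[ \nabla\overline w=w-\tau w+\sL(a)\overline w+\xi\overline w \]
shows that $\varphi(\nabla\overline w)=0$. It also shows, by induction on $j$, that $\Omega$, the $\overline w$ and the $\nabla\overline w$ generate $\m^+\otimes B$ over $\m^+$. Since $\nabla^2=0$, the identity $\varphi\nabla=d_\m\varphi$ holds on all these generators, and hence everywhere.

Now let $\chi\colon A\to\m^+$ be the algebra map extending $\chi_a$ with $\chi(c)=\varphi(w_c)$ for $c\in C_j$, $j\ge1$. Then $\chi\otimes\epsilon$ agrees with $\varphi$ on $\Omega$ and on $W$, hence on $P$. It therefore intertwines $\nabla_a$ with $d_\m$ on $W$, as well as on $C(\g;\cO)$. By Proposition \ref{prop:P} it does so on all of $A\otimes\cO$. Since $\nabla_a=d$ on $A$, the map $\chi$ is a dg algebra map, that is, an element of $\MC_L(\m)$. The construction is natural in $\m$, so by (\ref{eq:yoneda}) it defines an $L_\infty$-morphism $F\colon E\to L$.

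\emph{Its linear part.} Suppose $\m^2=0$. The map $\varphi$ sends $\Omega^p$ into $\m^p$ for $p\ge1$, and sends each $W_i$ and $\overline W_i$ into $\m$. For $w\in W_j$, the element $\tau w\in B_{j-1}$ has degree $j+1\ge2$, whereas $W_i$ and $\overline W_i$ have degree at most $j$ for $i<j$. So each monomial of $\tau w$ is sent into $\m^2=0$. Equation (\ref{eq:phi}) becomes $\chi(c)=-\epsilon_B(\xi\overline w_c)$. Thus the linear part $F_1$ is the identity on $\g$ and is zero on $J$ in degrees $\le0$. Up to sign, it sends $\theta\in J$ of degree $j\ge1$ to
\[ \epsilon_B\circ\theta|_{\overline W_j}\in\overline W_j^*\cong L_j . \]

\emph{Homology.} Let $J^{(j)}\subseteq J$ consist of the derivations killing $\overline W_i$ for all $i<j$. These kill $B_{j-1}$. By (\ref{eq:partial}), the $J^{(j)}$ form a finite filtration by subcomplexes, and $J^{(j)}/J^{(j+1)}$ is $\Hom(\overline W_j,B_{j-1})$ with the differential of $B_{j-1}$. The homology of this quotient lies in degree $j$, where $\epsilon_B$ identifies it with $L_j$. Hence $J^{(j+1)}$ has homology only in degrees above $j$, and $J/J^{(j)}$ only in degrees below $j$. The long exact sequences give
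\[ H_j(J)\cong H_j(J^{(j)})\cong H_j(J^{(j)}/J^{(j+1)})\cong L_j \]
for $1\le j\le n-1$, and $H_j(J)=0$ otherwise. Up to sign, this isomorphism is the map induced by $F_1$. Since $E/J=\g$, it follows that $F_1$ is an isomorphism on homology.
\end{proof}

\section{Integrating Levi split Lie \emph{n}-superalgebras}\label{sec:int}

We next pass from $E$ to a simplicial Lie superalgebra, using a construction familiar in rational homotopy theory; see for instance Berglund \cite{Berglund}. Let $\cA_m$ be the polynomial differential forms on the simplex $\Delta^m$, with $p$-forms placed in homological degree $-p$. Let
\[ K_m=\{\text{cycles of degree }0\text{ in }\cA_m\otimes E\}. \]
An element of $K_m$ is a sum $x=\sum_px_p$ with $x_p\in\cA_m^p\otimes E_p$. Pulling back forms makes $K$ a simplicial Lie superalgebra.

\begin{prop}\label{prop:K}
The dg Lie superalgebra $NK$ is equivalent to $L$, and every finitely generated subalgebra of $K_m$ is finite-dimensional.
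\end{prop}

\begin{proof}
Define $I\colon K_m\to E_m$ by
\[ I(x)=\sigma_m\int_{\Delta^m}x_m,\qquad\sigma_m=(-1)^{m(m-1)/2}. \]
This vanishes on degenerate simplices, so it defines a map $NK\to E$. The cycle condition includes $dx_{m-1}+(-1)^m(1\otimes\partial)x_m=0$. Since $\sigma_m=(-1)^{m-1}\sigma_{m-1}$, Stokes' theorem shows that $I$ is a chain map. The signed shuffles in (\ref{eq:shuffle}) are the oriented simplices of the standard triangulation of $\Delta^p\times\Delta^q$. So Fubini's theorem gives
\[ I[x,y]=\sigma_{p+q}(-1)^{pq}\Big[\int_{\Delta^p}x_p,\int_{\Delta^q}y_q\Big]=[Ix,Iy]. \]

Whether $I$ is a quasi-isomorphism depends only on the complex underlying $E$, and we may check it on direct summands. Since $E$ has no homology in negative degrees, it is a sum of lines in degrees $p\ge0$ and of acyclic pairs of lines in degrees $p+1,p$. For an acyclic pair, $K$ is $\cA^p_\bullet$ if $p\ge0$ and zero otherwise, and the simplicial vector space $\cA^p_\bullet$ is contractible \cite{BG}. For a single line, $K$ is the simplicial vector space $\mathcal Z^p_\bullet$ of closed $p$-forms. Induction on the exact sequences $0\to\mathcal Z^p_\bullet\to\cA^p_\bullet\to\mathcal Z^{p+1}_\bullet\to0$, together with Stokes' theorem, shows that its only homotopy group is $\R$ in degree $p$, detected by integration. So $I$ is a quasi-isomorphism, and Proposition \ref{prop:model} gives the first claim.

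The $\g$-component of an element of $K_m$ is a closed 0-form, hence constant. Thus $K_m\subseteq\g\ltimes(\cA_m\otimes J)$. Any finite subset lies in $\g\oplus(Y\otimes J')$, for a finite-dimensional graded subspace $Y\subseteq\cA_m$ and a finite-dimensional graded $\g$-submodule $J'\subseteq J$. By Proposition \ref{prop:nil}, $Y\otimes J'$ generates a finite-dimensional subalgebra. This is stable under $\g$, and the second claim follows.
\end{proof}

Local finiteness lets us discard all but a finite-dimensional part of $K$.

\begin{prop}\label{prop:finite}
There is a simplicial Lie superalgebra $Q$, finite-dimensional in each level, such that $N_mQ=0$ for $m\ge n$ and $NQ$ is equivalent to $L$.
\end{prop}

\begin{proof}
A simplicial subalgebra of $K$ generated by finitely many simplices is finitely generated in each level, and so finite-dimensional in each level. Let $K^{(0)}$ be generated by finitely many Moore cycles spanning $H(NK)\cong L$.

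Suppose we have a finitely generated $K^{(j)}\supseteq K^{(0)}$ such that the surjection $H_i(NK^{(j)})\to H_i(NK)$ is bijective for $i<j$. Choose finitely many $y\in N_{j+1}K$ whose boundaries $d_0y$ lie in $K^{(j)}$ and span the kernel for $i=j$. Let $K^{(j+1)}$ be generated by these and $K^{(j)}$. Every face of each $y$ already lies in $K^{(j)}$, so levels $\le j$ do not change. Hence homology below degree $j$ is unchanged, and in degree $j$ exactly the kernel is killed. The union $K'=\bigcup_jK^{(j)}$ is finite-dimensional in each level, and $NK'\to NK$ is a quasi-isomorphism.

It remains to truncate. The space $\mathfrak b=d_0(N_nK')$ is an ideal of $K'_{n-1}$, being the image of an ideal under a surjection, and all face maps vanish on it. Define a simplicial ideal by
\[ \mathfrak i_m=\{x\in K'_m:\ u^*x\in\mathfrak b\text{ for all monotone }u\colon[n-1]\to[m]\}. \]
For $m<n-1$, taking $u$ surjective exhibits $x$ as an iterated face of an element of $\mathfrak b$, so $\mathfrak i_m=0$. Next, $\mathfrak i_{n-1}=\mathfrak b$, since $u^*$ factors through a face map for each $u\neq1$. For $m\ge n$ and $y\in N_mK'$, the only proper iterated face of $y$ that can be nonzero is $d_0y$, so $N_mK'\subseteq\mathfrak i_m$. Thus $N\mathfrak i$ is the complex
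\[ \mathfrak b\leftarrow N_nK'\leftarrow N_{n+1}K'\leftarrow\cdots, \]
which is acyclic because $L_m=0$ for $m\ge n$. As $N$ is exact, $Q=K'/\mathfrak i$ has the required properties.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
For a finite-dimensional Lie $n$-superalgebra $L$, the following are equivalent:
\begin{enumerate}
\item[(a)] $L$ is Levi split;
\item[(b)] $L$ is equivalent to a finite-dimensional dg Lie superalgebra in degrees $0,\dots,n-1$;
\item[(c)] $L$ is integrated by a finite-dimensional simplicial $n$-supergroup $G_\bullet$.
\end{enumerate}
In this case $G_\bullet$ can be chosen so that the homology of its Moore complex is the simply connected supergroup of $H_0(L)$ in degree 0, and the super vector space $H_j(L)$ in each degree $j>0$.
\end{thm}

\begin{proof}
If (c) holds, then $N(\mathrm{Lie}\,G_\bullet)$ is as in (b). Proposition \ref{prop:necessary} shows that (b) implies (a).

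Assume (a), and take $Q$ from Proposition \ref{prop:finite}. Let $G_m$ be the simply connected supergroup of $Q_m$. By functoriality these form a simplicial Lie supergroup. Simply connected integration preserves short exact sequences: this follows from the long exact homotopy sequence of the underlying Lie groups, whose $\pi_2$ vanishes. Now $N_mQ$ is obtained from $Q_m$ by taking successive kernels of split surjections. So $N_mG$ is the simply connected supergroup of $N_mQ$, and is trivial for $m\ge n$. This proves (c). The cycles and boundaries in $N_mQ$ are ideals, so exactness also shows that $H_j(NG)$ is the simply connected supergroup of $H_j(NQ)$. For $j>0$ it is abelian, as for any simplicial group.
\end{proof}

\subsection{Strict \emph{n}-supergroups from relative cohomology}

In the slim case, Levi splitting becomes a condition on a single cohomology class, and the integration can be made strict. The dg Lie superalgebra in the proof below is a finite-dimensional relative of the Poisson bracket dg Lie algebra of Fiorenza, Rogers and Schreiber \cite{FRS}, which Sati and Schreiber applied to branes \cite{SS}. Splicing an abelian extension with an exact sequence of modules is likewise a known source of crossed modules \cite{Wagemann}. Proposition \ref{prop:poincare} is what allows every term to be finite-dimensional.

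\begin{thm}\label{thm:slim}
Let $L=\brane_\omega(\g,\h)$ be a finite-dimensional slim Lie $n$-superalgebra, $n\ge2$, and let $\s$ be a Levi factor of $\g$. Then conditions (a)--(c) are also equivalent to each of:
\begin{enumerate}
\item[(d)] $[\omega]$ lies in the image of $H^{n+1}(\g,\s;\h)\to H^{n+1}(\g;\h)$;
\item[(e)] $L$ is integrated by a finite-dimensional strict $n$-supergroup.
\end{enumerate}
\end{thm}

\begin{proof}
Consider an $L_\infty$-morphism $\brane_{\omega'}(\g,\h)\to\brane_\omega(\g,\h)$ whose linear part is the identity. By degree, its only other component is a cochain $f\colon\Lambda^n\g\to\h$, and the morphism equation reads $\omega-\omega'=\pm df$.

Clearly (e) implies (b). Given (b), Proposition \ref{prop:necessary} provides such a morphism in which $\omega'$ vanishes whenever an argument lies in $\s$. Being closed, $\omega'$ is then $\s$-invariant by Cartan's formula. This gives (d).

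Assume (d). Changing $\omega$ by a coboundary, we may suppose $L$ is $\s$-horizontal and form $E$ as in Section \ref{sec:der}. Here $W=W_{n-1}$, and by (\ref{eq:LR}) the map $\epsilon\colon W\to\h^*$ carries the action $\sL$ to $\rho$. So $J=\Omega\otimes\h$ is abelian, with the diagonal action of $\g$ and with $p$-forms in degree $n-1-p$. Regarding $\tau$ as an element of $\Omega^n\otimes\h$, Equation (\ref{eq:partial}) reads
\[ \partial(x+\alpha)=x\cdot\tau+d\alpha,\qquad x\in\g,\ \alpha\in J. \]

Choose a finite-dimensional submodule $Z\subseteq\Omega^n\otimes\h$ of closed elements containing $\g\cdot\tau$. By Proposition \ref{prop:poincare} and local finiteness, any finite-dimensional submodule of closed forms of positive degree is the image under $d$ of a finite-dimensional submodule: take the one generated by primitives of a basis. Repeating this, and including the constants at the last step, gives an exact sequence of finite-dimensional modules
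\begin{equation}\label{eq:res}
0\to\h\to M_{n-1}\stackrel d\to\cdots\stackrel d\to M_0\stackrel d\to Z\to0,\qquad M_j\subseteq\Omega^{n-1-j}\otimes\h .
\end{equation}
The simply connected supergroup $G$ acts on all of these and on $\R\tau+Z$, and $\tau-g\tau\in Z$. Define
\[ \Gamma=\{(\alpha,g)\in M_0\rtimes G:\ d\alpha=\tau-g\tau\}. \]
This is the stabilizer of $\tau$ under the action $(\alpha,g)\cdot t=gt+d\alpha$, so it is a subgroup. A linear section of $d\colon M_0\to Z$ identifies it with the supermanifold $dM_1\times G$.

Let $\Gamma$ act on each $M_j$ through $G$, and map $M_1\to\Gamma$ by $m\mapsto(dm,1)$. This map is equivariant, its image acts trivially, and the $M_j$ are abelian. So $M_{n-1}\to\cdots\to M_1\to\Gamma$ is a crossed complex. Its dg Lie superalgebra is the subalgebra of $E$ with $M_j$ in degree $j\ge1$ and
\[ \{x+\alpha\in\g\oplus M_0:\ x\cdot\tau+d\alpha=0\} \]
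in degree 0. By (\ref{eq:res}), its homology is $\g$ in degree 0 and the constants $\h$ in degree $n-1$. Its inclusion into $E$ is therefore a quasi-isomorphism, and (e) follows from Proposition \ref{prop:model}.
\end{proof}

Condition (d) is stronger than the vanishing of $[\omega]$ on $\s$. Take $\g=\mathfrak{sl}(2,\R)\oplus\R$ and $\h=\R$, and let $\omega$ be a nonzero 4-form. Its class is nonzero since $\g$ is unimodular, and it restricts to zero on $\s=\mathfrak{sl}(2,\R)$. But $C^4(\g,\s;\R)=0$, so (d) fails. Thus Hochschild's criterion does not carry over to $n=3$.

In this example $G$ is contractible, so van Est's theorem \cite{vanEst} integrates $[\omega]$ to a smooth group cohomology class, and hence to a slim Lie 3-group in the sense of \cite{H4}. So a weak integration of that kind does not by itself imply a finite-dimensional strict one.

\section{The super-2-brane and super-5-brane supergroups}\label{sec:branes}

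For the 2-brane, every choice in the last proof can be made explicitly. Let $D=4$, 5, 7 or 11, let $T$ be the supertranslation group, and let
\[ G=\SISO(D-1,1)=\Spin(D-1,1)\ltimes T. \]
This supergroup is simply connected. It acts on $T=G/\Spin(D-1,1)$, with origin $o$, and on the algebra $\Pi$ of differential forms on $T$ that are polynomial in exponential coordinates.

Give the odd coordinates and their differentials \define{weight} 1, and the even coordinates and their differentials weight 2. Lorentz transformations preserve weight, and a translation changes a form only by terms of lower weight. So the finite-dimensional space $\Pi^p_{\le k}$ of $p$-forms of weight at most $k$ is a representation of $G$. In particular, $\Pi$ is locally finite, and pullback to $G$ embeds it in $\Omega$.

Let $e$ be the vector field generating the weight grading. Define $\kappa=\frac1k\iota_e$ on forms of weight $k>0$, and $\kappa=0$ on constants. This operator is Lorentz-equivariant and preserves weight. By Cartan's formula, $d\kappa\alpha=\alpha$ for every closed form $\alpha$ of positive degree.

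As a left-invariant form on $T$, the cocycle $\beta$ has weight $2+2+1+1=6$. We take
\[ \tau=\kappa\beta=\tfrac16\iota_e\beta . \]
This is Lorentz-invariant, so $\tau-g\tau$ is a closed 3-form of weight at most 5. In (\ref{eq:res}) we may therefore let $Z$ be the closed forms in $\Pi^3_{\le5}$ and let $M_j=\Pi^{2-j}_{\le5}$. We get
\[ \Gamma=\{(\alpha,g)\in\Pi^2_{\le5}\rtimes G:\ d\alpha=\tau-g\tau\} \]
and an exact sequence
\begin{equation}\label{eq:2brane}
0\to\R\to\Pi^0_{\le5}\to\Pi^1_{\le5}\to\Gamma\to\SISO(D-1,1)\to1 .
\end{equation}

A crossed extension like this has a \define{characteristic cocycle} \cite{Huebschmann}, which we can compute with smooth cochains. Write $\delta$ for the supergroup coboundary. Choose a section $g\mapsto(\alpha_1(g),g)$ of $\Gamma\to G$. Its failure to be a homomorphism is $\delta\alpha_1$. Lift this to a 2-cochain $\alpha_2$ with values in $\Pi^1_{\le5}$, and lift $\delta\alpha_2$ to a 3-cochain $\alpha_3$ with values in $\Pi^0_{\le5}$. Thus
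\begin{equation}\label{eq:descent}
d\alpha_1=-\delta\tau,\qquad d\alpha_2=\delta\alpha_1,\qquad d\alpha_3=\delta\alpha_2 .
\end{equation}
Then $\delta\alpha_3$ is a 4-cocycle with values in the constants. We fix the sign convention by calling $\pi=-\delta\alpha_3$ the characteristic cocycle.

\begin{thm}\label{thm:2brane}
For $D=4$, 5, 7 and 11, the crossed complex $\Pi^0_{\le5}\to\Pi^1_{\le5}\to\Gamma$ is a finite-dimensional strict 3-supergroup integrating $\twobrane(D-1,1)$. The extension (\ref{eq:2brane}) has characteristic cocycle
\[ \pi=(\delta\kappa)^4\beta, \]
and $\pi$ has the same class in $H^4(\SISO(D-1,1),\R)$ as Huerta's pentagonator $\smallint\beta$.
\end{thm}

\begin{proof}
The first claim is a case of the construction in Theorem \ref{thm:slim}. Each right-hand side in (\ref{eq:descent}) is closed, so we may take
\[ \alpha_1=-\kappa\delta\tau,\qquad\alpha_2=\kappa\delta\alpha_1,\qquad\alpha_3=\kappa\delta\alpha_2 . \]
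This gives the formula for $\pi$.

Huerta's cocycle is defined using the standard simplices $[t_0,\dots,t_q]$ in $T$. These are built from the exponential map, and are compatible with faces, left translations and automorphisms \cite{H3}. They are therefore $G$-equivariant. For a homogeneous $p$-cochain $c$ on $G$ with values in $q$-forms, define the real homogeneous cochain
\[ (\Phi c)(g_0,\dots,g_{p+q})=\int_{[g_po,\dots,g_{p+q}o]}c(g_0,\dots,g_p). \]
Then $\Phi\beta=\smallint\beta$ by definition, and $\Phi\pi=\pi$. Stokes' theorem gives $\delta\Phi c=\Phi\delta c+(-1)^p\Phi dc$. With $d\tau=\beta$ and (\ref{eq:descent}), this yields
\begin{align*}
\delta\Phi\tau&=\Phi\delta\tau+\smallint\beta,&
\delta\Phi\alpha_1&=\Phi\delta\alpha_1+\Phi\delta\tau,\\
\delta\Phi\alpha_2&=\Phi\delta\alpha_2+\Phi\delta\alpha_1,&
\delta\Phi\alpha_3&=-\pi-\Phi\delta\alpha_2 .
\end{align*}
Hence $\smallint\beta-\pi=\delta(\Phi\tau-\Phi\alpha_1+\Phi\alpha_2+\Phi\alpha_3)$.
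\end{proof}

This is the precise sense in which (\ref{eq:2brane}) is a strict form of Huerta's 3-supergroup: the two extend the same supergroup by the same coefficients, with the same class.

We turn finally to the other branes. Fiorenza, Sati and Schreiber also consider adding to the M5-brane cocycle a 7-cocycle on the Lorentz algebra \cite{FSS}. Let $j_7$ represent a nonzero class in $H^7(\so(10,1))$. For $t\in\R$, define $\fivebrane_t(10,1)$ by adding $tj_7$ to $dh_6$ in (\ref{eq:m5}).

\begin{thm}\label{thm:5brane}
Every brane algebra concentrated in degrees $0,\dots,n-1$ is integrated by a finite-dimensional simplicial $n$-supergroup. In particular, $\fivebrane(10,1)$ is integrated by a finite-dimensional simplicial 6-supergroup whose only nontrivial homotopy groups are
\[ \pi_0=\SISO(10,1),\qquad\pi_2=\R,\qquad\pi_5=\R . \]
For $t\ne0$, no finite-dimensional simplicial 6-supergroup integrates $\fivebrane_t(10,1)$.
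\end{thm}

\begin{proof}
We saw in Section \ref{sec:examples} that brane algebras are Levi split, so Theorem \ref{thm:main} gives the first two claims.

Suppose $\fivebrane_t(10,1)$ satisfies (c), and let $\s=\so(10,1)$. By (b) and Proposition \ref{prop:necessary}, there is an $\s$-horizontal $L'$ and an $L_\infty$-morphism $L'\to\fivebrane_t(10,1)$ whose linear part is the identity. The inclusion $\s\to L'$ preserves all brackets. The composite gives a dg algebra map
\[ \CE(\fivebrane_t(10,1))\to\CE(\s) \]
which is restriction to $\s$ on $\CE(\siso(10,1))$. It kills $\mu_4$ and $\mu_7$, so it sends $dh_6$ to $tj_7$. Thus $tj_7$ is exact, and $t=0$.
\end{proof}

\end{document}
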